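\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bq}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hofib}{hofib}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:acyclic}}
\newtheorem*{MainB}{Theorem~\ref{thm:main}}
\newtheorem*{MainC}{Corollary~\ref{cor:computations}}
\newtheorem*{MainD}{Theorem~\ref{thm:stone}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

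\title{The homology of homeomorphism groups of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homology, in all degrees, of the homeomorphism group of every ordinal.
In Cantor--Bendixson degree one, the group is acyclic.
In higher degree, the plus construction of the pure homeomorphism group is an explicit free infinite loop space.
Its homology is finitely generated in each degree, and it depends on the limit capacity exactly through the finite part of that ordinal.

The method extends to end spaces of surfaces.
The homeomorphism group of every self-similar end space is acyclic, and the pure homeomorphism group of every stable end space has the homology of an infinite loop space.
\end{abstract}

\maketitle

\section{Introduction}

An ordinal is a topological space under its order topology.
Every infinite compact ordinal is homeomorphic to \( \omega^\alpha\cdot d+1 \) for a unique ordinal \( \alpha>0 \), its \emph{limit capacity}, and a unique \( d\in\bn=\{1,2,\dots\} \), its \emph{Cantor--Bendixson degree}.
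The homeomorphism groups of these spaces generalize the symmetric group \( \Sym(\bn) \), and for countable \( \alpha \) they are quotients of mapping class groups of infinite-type surfaces.

Bhat--Chen--Mamun--Verbanac--Vergo--Vlamis \cite{BCMVVV} proved that these groups are uniformly perfect when \( d=1 \) and \( \alpha \) is a successor.
For \( d>1 \), they studied the abelianization when \( \alpha=1 \) and asked what happens for larger \( \alpha \).
This is a question about first homology.
We determine the homology in every degree, for every ordinal, countable or not.

We begin with notation.
Let \( G_{\alpha,d}=\Homeo(\omega^\alpha\cdot d+1) \), and let \( P_{\alpha,d} \) be the \emph{pure} subgroup, which fixes each of the \( d \) points of maximal rank.
The group called \( \mathrm H_{\alpha,d} \) in \cite{BCMVVV} is our \( G_{\alpha+1,d} \).
If \( \alpha=\lambda+n \), where \( n \) is finite and \( \lambda \) is zero or a limit ordinal, we call \( n \) the \emph{finite part} of \( \alpha \).
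All groups are discrete, and homology is integral unless we say otherwise.
A group or a space is \emph{acyclic} if it has the homology of a point.

Our first theorem settles degree one.

\begin{MainA}[Acyclicity]
For every ordinal \( \alpha>0 \), the group \( G_{\alpha,1} \) is acyclic.
\end{MainA}

For \( \alpha=1 \), this is the theorem of de la Harpe--McDuff \cite{HM} that \( \Sym(\bn) \) is acyclic.
For \( \alpha=\omega_1 \), it shows that \( \Homeo(\omega_1) \) is perfect.
This corrects the remark in the introduction of \cite{BCMVVV} that \( \Homeo(\omega_1) \) maps onto every countable group.

In higher degree, the answer comes from stable homotopy theory.
For a pointed space \( Y \), let \( QY=\Omega^\infty\Sigma^\infty Y \) be the free infinite loop space on \( Y \), and let \( D_kY=E\Sym(k)_+\wedge_{\Sym(k)}Y^{\wedge k} \) be its \( k \)th extended power.
Define connected pointed spaces \( Y_n \) by
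\begin{equation}\label{eq:Y}
Y_0=*,\qquad Y_{n+1}=S^1\vee\Sigma\bigvee_{k\geq2}D_kY_n .
\end{equation}
In particular, \( Y_1=S^1 \).
For a connected infinite loop space \( Z \), the sum \( Z^d\to Z \) extends to the Borel construction \( (Z^d)_{h\Sym(d)} \), and we set
\[
\Phi_d(Z)=\hofib\big((Z^d)_{h\Sym(d)}\to Z\big).
\]
This space fibers over \( B\Sym(d) \) with fiber \( Z^{d-1} \).
Finally, a map is \emph{acyclic} if its homotopy fibers are.
Such a map is an isomorphism on homology and exhibits its target as a plus construction of its source.

\begin{MainB}[Homology in all degrees]
Let \( \alpha>0 \) be an ordinal with finite part \( n \), and let \( d\in\bn \).
There are acyclic maps
\[
BP_{\alpha,d}\longrightarrow (QY_n)^{d-1}
\qquad\text{and}\qquad
BG_{\alpha,d}\longrightarrow \Phi_d(QY_n).
\]
\end{MainB}

The mod \( p \) homology of \( QY \) and of \( D_kY \) is a known functor of that of \( Y \) \cite{CLM}, so the theorem makes the mod \( p \) homology of \( P_{\alpha,d} \) explicit.
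Theorem~\ref{thm:noncompact} gives the corresponding result for non-compact ordinals.
Here are some consequences that can be stated without homotopy theory.

\begin{MainC}
Let \( \alpha>0 \) be an ordinal, and let \( d\geq2 \).
\begin{enumerate}[(1)]
\item If \( \alpha \) is a limit ordinal, then \( P_{\alpha,d} \) is acyclic and \( H_*(G_{\alpha,d})\cong H_*(\Sym(d)) \).
\item If \( \alpha \) is a successor, then \( P_{\alpha,d} \) has the rational homology of \( \bz^{d-1} \), and
\[
H_1(P_{\alpha,d})\cong\bz^{d-1},\qquad H_2(P_{\alpha,d})\cong\bz^{\binom{d-1}{2}}\oplus(\bz/2)^{d-1}.
\]
The abelianization of \( G_{\alpha,d} \) is \( (\bz/2)^2 \) for \( d=2 \) and \( \bz/2 \) for \( d\geq3 \).
\item For every \( i>0 \), the group \( H_i(P_{\alpha,d}) \) is finitely generated and \( H_i(G_{\alpha,d}) \) is finite.
\item The groups \( P_{\alpha,d} \) and \( P_{\beta,d} \) have isomorphic homology if and only if \( \alpha \) and \( \beta \) have the same finite part.
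If the finite parts are \( n<m \), the first difference occurs in degree \( 2n+1 \).
\end{enumerate}
\end{MainC}

Thus each successor step creates new homology in a higher degree than the last, and all the reduced homology of \( P_{\alpha,d} \) disappears at the next limit ordinal.
Parts (1) and (2) answer the question of \cite{BCMVVV} about abelianizations.
For \( d\geq3 \), part (2) also corrects \cite[Theorem~4.10(2)]{BCMVVV}, which gives \( (\bz/2)^2 \) for \( G_{1,d} \): once there are three maximal points, a shift between two of them is homologous to twice itself.

Let us describe the proof and its sources.
Let \( K_\alpha \) be the \( K \)-theory spectrum of the compact open subsets of \( \omega^\alpha \).
Using Theorem~\ref{thm:acyclic}, we show that the group of germs at the top point of \( \omega^\alpha+1 \) has the homology of \( \Omega^\infty\Sigma K_\alpha \).
Delooping by means of an acyclic group is an idea of Wagoner \cite{Wagoner}; see Priddy \cite{Priddy} and \cite{HM} for permutation groups.
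We claim no novelty for this step when \( \alpha=1 \).
The main new point is that the same group of germs also measures the difference between \( K_\alpha \) and \( K_{\alpha+1} \).
This gives a recursion
\[
K_{\alpha+1}\simeq\hofib\big(\Sigma^\infty_+\Omega^\infty\Sigma K_\alpha\to\Sigma K_\alpha\big)
\]
in which no groups appear, and which can be solved through all the ordinals.

Descriptions of group homology by infinite loop spaces go back to the Barratt--Priddy--Quillen theorem \cite{BP}.
For groups acting on zero-dimensional spaces, the closest results are those of Szymik--Wahl \cite{SW} on Higman--Thompson groups, of Li \cite{Li} on topological full groups, and of Kupers--Lemann--Malkiewich--Miller--Sroka \cite{KLMMS} on scissors automorphism groups.
In those settings the homology is unchanged when the space is replaced by several copies of itself.
Our groups have finite orbits, and their homology changes with \( d \).

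\subsection*{Connections to geometric topology}

The end spaces of surfaces are the second-countable Stone spaces, and the mapping class group of a planar surface maps onto the homeomorphism group of its end space \cite{Richards}.
Following Mann--Rafi \cite{MR}, a nonempty Stone space \( X \) is \emph{self-similar} if in every finite clopen partition of \( X \) some part contains a clopen copy of \( X \).
It is \emph{stable} if each point has a neighborhood basis of pairwise homeomorphic clopen sets.
A stable end space is a finite disjoint union of self-similar ones.

\begin{MainD}[End spaces, abridged]
Let \( X \) be a second-countable Stone space.
\begin{enumerate}[(1)]
\item If \( X \) is a finite disjoint union of self-similar spaces, then only finitely many points have finite \( \Homeo(X) \)-orbit, and their pointwise stabilizer has the homology of an infinite loop space.
\item If \( X \) is self-similar, then \( \Homeo(X) \) is acyclic.
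\item If \( X \) is stable and has finitely many orbits, then \( H_i(\Homeo(X)) \) is finitely generated for all \( i \).
\end{enumerate}
\end{MainD}

The infinite loop space is identified in Section~\ref{sec:stone}.
Part (2) was known for the Cantor set by Sergiescu--Tsuboi \cite{ST}.
Proposition~\ref{prop:product}, on which it rests, also contains the acyclicity theorem of Fournier-Facio--Monod--Nariman \cite{FMN} for the punctured Cantor set.

These results contrast with what is known for surfaces and for coarse geometry.
Let \( \alpha \) be a countable successor.
Palmer--Wu \cite{PW} showed that the mapping class group of the planar surface with end space \( \omega^\alpha+1 \) has uncountable homology in every positive degree.
By Theorem~\ref{thm:acyclic}, the action on the ends detects none of it.
Domat--Hoganson--Lyman \cite{DHL} showed that the groups \( G_{\alpha,d} \), for all such \( \alpha \) and all \( d\geq2 \), are quasi-isometric to one another.
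By Corollary~\ref{cor:computations}, their pure subgroups have infinitely many different homology types, even for fixed \( d \).

\section{Ordinals and their topology}

We first isolate the two properties of ordinals that the proofs use, and then list the results we need from homotopy theory.

\subsection{Roomy spaces}

A \emph{Boolean space} is a locally compact, zero-dimensional Hausdorff space, and a \emph{Stone space} is a compact Boolean space.
Let \( U \) be a Boolean space.
A \emph{copy} in \( U \) of a Stone space \( A \) is an open subset homeomorphic to \( A \).
Let \( \cM(U) \) be the groupoid of spaces homeomorphic to finite disjoint unions of compact open subsets of \( U \), with homeomorphisms as morphisms.
The group \( \Homeo_c(U) \) of compactly supported homeomorphisms is the directed union of the groups \( \Homeo(L) \) with \( L\subset U \) compact and open.

\begin{Def}
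A Boolean space \( U \) is \emph{roomy} if each compact open subset of \( U \) is disjoint from some copy of itself in \( U \).
\end{Def}

\begin{Lem}\label{lem:roomy}
Let \( U \) be roomy.
\begin{enumerate}[(1)]
\item Each \( A\in\cM(U) \) has a copy in the complement of any compact subset of \( U \).
\item Each homeomorphism between compact open subsets of \( U \) extends to an element of \( \Homeo_c(U) \).
\item If \( V \) is roomy, \( \cM(U)=\cM(V) \), and both spaces are \( \sigma \)-compact, then \( U\cong V \).
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), treat the summands of \( A \) one at a time, so that we may assume \( A\subset U \).
Choose a compact open \( L \) containing \( A \) and the given compact set, and take a copy of \( L \) disjoint from \( L \).

For (2), given \( f\colon A\to B \), choose a homeomorphism \( e \) from \( A \) to a copy \( A' \) disjoint from \( A\cup B \).
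Compose the involution exchanging \( A \) and \( A' \) by \( e \) with the involution exchanging \( A' \) and \( B \) by \( fe^{-1} \).

For (3), consider a homeomorphism from a compact open subset of \( U \) to one of \( V \).
By (1), it can be extended so that its domain, or its range, contains any given compact set.
Alternate these extensions along exhaustions of \( U \) and \( V \).
\end{proof}

\subsection{Stable pairs}

A \emph{pair} \( (X,S) \) is a Boolean space together with a closed set of \emph{marked} points.
When \( S \) is finite, its points may carry colors.
Isomorphisms of pairs are homeomorphisms that match the marked sets and preserve colors.
So the automorphism group \( \Homeo(X,S) \) is the setwise stabilizer of \( S \) if there is only one color, and the pointwise stabilizer if all colors are distinct.

A \emph{germ} between two compact pairs is an isomorphism between clopen neighborhoods of their marked sets, where we identify isomorphisms that agree near the marked set.
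Let \( \Gamma(X,S) \) be the group of germs from \( (X,S) \) to itself.
The homomorphism \( \Homeo(X,S)\to\Gamma(X,S) \) has kernel \( \Homeo_c(X\ssm S) \).
It need not be surjective.

\begin{Def}
A pair \( (X,S) \), with \( X \) compact and \( S \) finite, is \emph{stable} if every clopen neighborhood of \( S \) is homeomorphic to \( X \) by a map fixing \( S \) pointwise.
If \( S=\{x\} \), we call \( X \) a \emph{stable neighborhood} of \( x \).
A \emph{stable partition} of a Stone space, with \emph{centers} \( S \), is a finite clopen partition \( \bigsqcup_{s\in S}E_s \) in which \( E_s \) is a stable neighborhood of \( s \).
\end{Def}

If \( S \) is the set of centers of a stable partition of \( X \), then \( (X,S) \) is a stable pair.
We always write \( W_s=E_s\ssm\{s\} \).
Note that \( \Homeo(E_s,s)=\Homeo(W_s) \).

\begin{Lem}[Absorption]\label{lem:absorb}
Let \( (X,S) \) be a stable pair, let \( U=X\ssm S \), and let \( A\in\cM(U) \).
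\begin{enumerate}[(1)]
\item The space \( U \) is roomy, and \( (X\sqcup A,S)\cong(X,S) \).
\item The inclusion \( \Homeo_c(U)\to\Homeo_c(U\sqcup A) \) is a homology isomorphism.
\item The groups \( \Homeo(X,S) \) and \( \Homeo(X\sqcup A,S) \) have the same image in \( \Gamma(X,S) \), and the inclusion of the first in the second is a homology isomorphism.
\end{enumerate}
\end{Lem}

\begin{proof}
If \( L\subset U \) is compact and open, then \( (X\ssm L,S)\cong(X,S) \).
Hence \( U\ssm L \) contains a copy of \( L \), and \( (X\sqcup L,S)\cong(X,S) \).
By Lemma~\ref{lem:roomy}(1), \( A \) is homeomorphic to such an \( L \).
This proves (1), and shows that \( U\sqcup A \) is roomy as well.

For (2), let \( L\subset U\sqcup A \) be compact and open.
Exchanging \( A \) with a copy in \( U\ssm L \) gives \( c\in\Homeo_c(U\sqcup A) \) that fixes \( L\cap U \) pointwise and satisfies \( c(L)\subset U \).
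Conjugation by \( c \) carries \( \Homeo(L) \) into \( \Homeo_c(U) \).
Every homology class of \( \Homeo_c(U\sqcup A) \) comes from some \( \Homeo(L) \), and inner automorphisms act trivially on homology, so we obtain surjectivity.
Now suppose that a class of \( \Homeo(L_0) \), with \( L_0\subset U \), dies in \( \Homeo(L) \) for some \( L\supset L_0 \).
Conjugation by \( c \) is the identity on \( \Homeo(L_0) \), so the class dies in \( \Homeo_c(U) \).
This gives injectivity.

For (3), let \( g\in\Homeo(X\sqcup A,S) \).
By Lemma~\ref{lem:roomy}(2), there is \( c\in\Homeo_c(U\sqcup A) \) such that \( cg \) fixes \( A \) pointwise.
Then \( cg \) lies in \( \Homeo(X,S) \) and has the same germ as \( g \).
The last claim follows from (2) by comparing Hochschild--Serre spectral sequences.
\end{proof}

\subsection{Topology of ordinals}\label{sec:ord}

For \( \alpha>0 \), let \( E_\alpha=\omega^\alpha+1 \) and \( W_\alpha=\omega^\alpha \).
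Let \( E_0 \) be a point and \( W_0=\varnothing \).
Compact ordinals are classified up to homeomorphism by their Cantor--Bendixson rank and degree; see \cite[Section~2]{BCMVVV}.
It follows that \( E_\alpha \) is a stable neighborhood of its top point, so that \( W_\alpha \) is roomy, and that \( \omega^\alpha\cdot d+1 \) is the disjoint union of \( d \) copies of \( E_\alpha \) when \( \alpha>0 \).
The objects of \( \cM(W_\alpha) \) are the finite disjoint unions of spaces \( E_\beta \) with \( \beta<\alpha \).
Therefore
\begin{equation}\label{eq:filtration}
\cM(W_{\alpha+1})=\cM(E_\alpha),\qquad \cM(W_\lambda)=\bigcup_{\beta<\lambda}\cM(W_\beta)\quad\text{for limit ordinals }\lambda>0.
\end{equation}

\subsection{Infinite loop spaces}

We identify a groupoid with its classifying space, and we replace symmetric monoidal groupoids by small strictly associative models without comment.
Colimits and cofibers are meant in the homotopical sense.
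We use the following standard results.

\begin{enumerate}[(H1)]
\item Acyclic maps are closed under composition, finite products, and homotopy pullback \cite{HH}.

\item A symmetric monoidal groupoid is an \( E_\infty \)-monoid.
The functor \( \Omega^\infty \) from connective spectra to \( E_\infty \)-monoids is fully faithful and has a left adjoint \( K \), which therefore preserves colimits.
It sends the free \( E_\infty \)-monoid \( \bigsqcup_{d\geq0}(Y^d)_{h\Sym(d)} \) on a space \( Y \) to \( \Sigma^\infty_+Y \).
The cofiber of a map \( M\to N \) of \( E_\infty \)-monoids is the bar construction \( N\hq M=|[p]\mapsto N\times M^p| \), and \( *\hq M\simeq\Omega^\infty\Sigma K(M) \).
See \cite{Segal,GGN,Lurie}.

\item If a topological monoid \( M \) acts on a space \( N \) by homology equivalences, then the natural map \( N\to\hofib(N\hq M\to *\hq M) \) is a homology equivalence \cite[Proposition~2]{MS}.

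\item A connected space whose fundamental group is abelian and acts trivially on the homology of the universal cover is nilpotent \cite[Section~II.2]{HMR}.
A homology equivalence between nilpotent spaces is a weak equivalence \cite{Dror}.

\item For a connected pointed CW complex \( Y \), there is an equivalence \( \Sigma^\infty QY\simeq\bigvee_{k\geq1}\Sigma^\infty D_kY \) under which the unit \( Y\to QY \) induces the inclusion of the first summand \cite{Snaith}.
\end{enumerate}

For a Boolean space \( U \), the groupoid \( \cM(U) \) is symmetric monoidal under disjoint union.
We set
\[
K(U)=K(\cM(U)),\qquad Z(U)=*\hq\cM(U)\simeq\Omega^\infty\Sigma K(U).
\]
Both are functorial for inclusions of open subsets.

\section{Cantor--Bendixson degree one}

To reach uncountable ordinals, we need acyclicity for infinite products of homeomorphism groups, so we work with a family of spaces from the start.
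Fix a nonempty family \( \{U_j\}_{j\in J} \) of nonempty, \( \sigma \)-compact, roomy spaces.
Let \( W=\bigsqcup_jU_j \) and \( G=\prod_j\Homeo(U_j) \).
Until the end of the proof of Proposition~\ref{prop:product}, all homeomorphisms are required to preserve the index \( j \).

\subsection{Topological moieties}

The following adapts a definition from \cite[Section~3.1]{BCMVVV}.

\begin{Def}
A clopen subset of \( W \) is \emph{large} if it is homeomorphic to \( W \).
It is a \emph{moiety} if both it and its complement are large.
\end{Def}

\begin{Lem}\label{lem:moiety}
\leavevmode
\begin{enumerate}[(1)]
\item We have \( W\cong\bz\times W \), and a clopen set containing a large set is large.
\item If \( A_1,\dots,A_k \) are large, then there are pairwise-disjoint large sets \( B_i\subset A_i \).
\end{enumerate}
\end{Lem}

\begin{proof}
We may treat each index \( j \) separately, so assume that \( W=U_j \).
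The spaces in (1) are \( \sigma \)-compact and roomy and have the same groupoid \( \cM \) as \( W \), so Lemma~\ref{lem:roomy}(3) applies.

For (2), exhaust \( W \) by compact open sets \( L_1\subset L_2\subset\cdots \).
Going through the pairs \( (n,i) \) in lexicographic order, choose a copy \( L_{n,i}\subset A_i \) of \( L_n \) that is disjoint from \( L_n \) and from all earlier choices.
These sets form a locally finite family, so \( B_i=\bigcup_nL_{n,i} \) is clopen.
Each compact open subset of \( W \) lies in some \( L_n \), and hence has a disjoint copy in \( B_i \).
So \( B_i \) is roomy with \( \cM(B_i)=\cM(W) \), and it is large by Lemma~\ref{lem:roomy}(3).
\end{proof}

Let \( \Delta \) be the simplicial complex whose vertices are the homeomorphisms from \( W \) onto moieties of \( W \).
Finitely many vertices span a simplex if their images are pairwise disjoint and the union of the images is a moiety.

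\begin{Lem}\label{lem:complex}
The complex \( \Delta \) is acyclic.
\end{Lem}

\begin{proof}
We make two observations.
First, the link of a vertex \( v \) is isomorphic to \( \Delta \), since \( W\ssm v(W)\cong W \).
Second, if \( w \) is a vertex with \( w(W)\subset v(W) \), then the link of \( v \) is contained in the link of \( w \).

We show that \( \widetilde H_n(\Delta)=0 \) by induction on \( n\geq-1 \).
The base case holds because \( \Delta \) is nonempty.
Let \( z \) be a reduced simplicial \( n \)-cycle, with vertices \( v_1,\dots,v_k \).
Apply Lemma~\ref{lem:moiety}(2) to the \( k+1 \) sets \( v_1(W),\dots,v_k(W),W \).
This gives vertices \( w_1,\dots,w_k \) that span a simplex and satisfy \( w_i(W)\subset v_i(W) \).
Each moiety is the image of infinitely many vertices, so we may assume that no \( w_i \) is among the \( v_j \).

Write \( z=v_1*a+b \), where \( a \) is a chain in the link of \( v_1 \) and \( b \) does not involve \( v_1 \).
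Then \( a \) is a reduced \( (n-1) \)-cycle.
By the first observation and induction, \( a=\partial c \) for a chain \( c \) in the link of \( v_1 \).
By the second, \( w_1*c \) is a chain of \( \Delta \), and
\[
\partial(w_1*c-v_1*c)=v_1*a-w_1*a .
\]
So \( z \) is homologous to \( w_1*a+b \), whose vertices are among \( w_1,v_2,\dots,v_k \).
Repeating this for \( v_2,\dots,v_k \) gives a cycle in the simplex spanned by the \( w_i \), and such a cycle is a boundary.
\end{proof}

\subsection{Acyclicity}

The last step of the next proof is Mather's infinite repetition argument \cite{Mather}.

\begin{Prop}\label{prop:product}
For every family \( \{U_j\} \) of \( \sigma \)-compact roomy spaces, the group \( G=\prod_j\Homeo(U_j) \) is acyclic.
\end{Prop}

\begin{proof}
We may discard the empty spaces and use the notation above.
Let \( C_p \) be the free abelian group on the tuples \( (v_0,\dots,v_p) \) of vertices of \( \Delta \), not necessarily distinct, that span a simplex.
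By Lemma~\ref{lem:complex}, \( C_* \) is a resolution of \( \bz \).
The group \( G \) acts on it by postcomposition, giving a spectral sequence
\[
E^1_{p,q}=H_q(G;C_p)\Longrightarrow H_{p+q}(G).
\]
The stabilizer of a tuple is the group of homeomorphisms of a moiety, so it is isomorphic to \( G \).
Two tuples \( (v_i) \) and \( (v_i') \) lie in the same orbit exactly when they have the same pattern of equal entries: use \( v_i'v_i^{-1} \) on \( v_i(W) \), and any homeomorphism between the remaining moieties.
All patterns occur.
So \( E^1_{p,0} \) is free on the equivalence relations on \( \{0,\dots,p\} \), and inserting a new singleton class in the first position contracts the augmented complex \( E^1_{*,0}\to\bz \).
Hence \( E^2_{p,0}=0 \) for \( p>0 \).

Let \( n\geq1 \), and assume inductively that \( H_q(G)=0 \) for \( 0<q<n \).
By Shapiro's lemma, the rows \( 0<q<n \) vanish.
It follows that \( H_n(G_v)\to H_n(G) \) is onto, where \( G_v \) is the stabilizer of any vertex.

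Identify \( W \) with \( \bz\times W \).
For \( I\subset\bz \), let \( \delta_I\colon G\to G \) be the homomorphism given by acting diagonally on \( I\times W \) and trivially elsewhere.
Then \( \delta_{\{0\}} \) is an isomorphism onto a vertex stabilizer, so it is onto on \( H_n \).
The K\"unneth theorem and the inductive hypothesis give \( H_n(G\times G)=H_n(G)\oplus H_n(G) \).
Since \( \delta_{[0,\infty)} \) is the product of the commuting homomorphisms \( \delta_{\{0\}} \) and \( \delta_{[1,\infty)} \), we have
\[
(\delta_{[0,\infty)})_*=(\delta_{\{0\}})_*+(\delta_{[1,\infty)})_*\quad\text{on }H_n(G).
\]
The shift conjugates \( \delta_{[0,\infty)} \) to \( \delta_{[1,\infty)} \).
So \( (\delta_{\{0\}})_*=0 \), and \( H_n(G)=0 \).
\end{proof}

\begin{Thm}\label{thm:acyclic}
For every ordinal \( \alpha>0 \), the group \( G_{\alpha,1}=\Homeo(\omega^\alpha) \) is acyclic.
\end{Thm}

\begin{proof}
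If \( \omega^\alpha \) has countable cofinality, then it is \( \sigma \)-compact, and Proposition~\ref{prop:product} applies.
Assume that it has uncountable cofinality.
Every homology class comes from a countable subgroup \( H \), so it suffices to place \( H \) inside an acyclic subgroup.

Let \( \eta_0<\omega^\alpha \).
Compact sets and countable sets are bounded in \( \omega^\alpha \).
We can therefore choose \( \eta_{k+1}<\omega^\alpha \) recursively so that \( \eta_{k+1}>\eta_k\cdot2 \) and \( h([0,\eta_k])\subset[0,\eta_{k+1}] \) for all \( h\in H \).
The supremum \( \gamma \) of the \( \eta_k \) is less than \( \omega^\alpha \), has countable cofinality, and is closed under addition, so it is a power of \( \omega \).
Moreover, \( H \) preserves \( [0,\gamma) \).

Build a continuous, strictly increasing, cofinal sequence \( (\gamma_i) \) in \( \omega^\alpha \), using this construction for \( \gamma_0 \) and at every successor index.
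The group \( H \) preserves each \( [0,\gamma_i) \), and so fixes its unique boundary point \( \gamma_i \).
The complement of the sequence is the union of the intervals \( [0,\gamma_0) \) and \( (\gamma_i,\gamma_{i+1}) \), each of which is preserved by \( H \).
Their order types \( \gamma_0 \) and \( \gamma_{i+1} \) are infinite powers of \( \omega \) of countable cofinality, so they are \( \sigma \)-compact and roomy.

Any family of homeomorphisms of these intervals extends to a homeomorphism of \( \omega^\alpha \) fixing every \( \gamma_i \).
Indeed, the extension and its inverse are continuous at \( \gamma_{i+1} \) because \( (\gamma_i,\gamma_{i+1}] \) is the one-point compactification of \( (\gamma_i,\gamma_{i+1}) \), and likewise at \( \gamma_0 \).
They are continuous at \( \gamma_i \) for a limit index \( i \) because they preserve the basic neighborhoods \( (\gamma_j,\gamma_i] \).
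So \( H \) lies in a subgroup isomorphic to the product of the homeomorphism groups of the intervals, which is acyclic by Proposition~\ref{prop:product}.
\end{proof}

\section{Cantor--Bendixson degree greater than one}

\subsection{The index map}

The flux homomorphisms of \cite[Section~4.1]{BCMVVV} count the points that a homeomorphism pushes out of a neighborhood of a maximal point.
We refine this count to a map of spaces.

Let \( (X,S) \) be a pair, and let \( U=X\ssm S \).
Let \( \cN=\cN(X,S) \) be the groupoid of pairs isomorphic to finite disjoint unions of pairs \( (L,L\cap S) \), with \( L\subset X \) compact and open.
Its objects without marked points form \( \cM=\cM(U) \).
Let \( \cG=\cG(X,S) \) be the groupoid with the same objects as \( \cN \) and with germs as morphisms.
Taking germs is a symmetric monoidal functor \( \cN\to\cG \).
It sends \( \cM \) into the subgroupoid of unmarked objects of \( \cG \), which is contractible.

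\begin{Prop}\label{prop:germs}
The induced map of \( E_\infty \)-monoids \( \cN\hq\cM\to\cG \) is an equivalence.
\end{Prop}

\begin{proof}
Let \( \cE \) be the category with the same objects as \( \cN \), whose morphisms are the open embeddings that restrict to color-preserving bijections of the marked sets.
The complement of the image of such an embedding lies in \( \cM \).
Let \( \cE_p \) be the groupoid of strings of \( p \) composable morphisms of \( \cE \).
The functors
\[
\cN\times\cM^p\to\cE_p,\qquad (V,A_1,\dots,A_p)\mapsto\big(V\subset V\sqcup A_1\subset\dots\subset V\sqcup A_1\sqcup\dots\sqcup A_p\big)
\]
form a simplicial map.
Each is an equivalence, with inverse given by taking successive complements.
The realization of \( \cE_\bullet \) is equivalent to the classifying space of \( \cE \) \cite[Lemma~1.6.5]{Waldhausen}.
The same construction applies to \( \cG \) and its unmarked objects.
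This identifies our map with the one induced by the germ functor \( \cE\to\cG \).

Fix \( (V,T)\in\cG \), and consider the comma category of objects of \( \cE \) equipped with a germ to \( (V,T) \).
It is nonempty.
Any two objects receive morphisms from a small enough clopen neighborhood of \( T \) in \( V \).
Two parallel morphisms have the same germ, so they agree on a clopen neighborhood of the marked set.
Thus the comma category is cofiltered, and hence contractible.
Quillen's Theorem~A \cite{Quillen} finishes the proof.
\end{proof}

\begin{Def}
The \emph{index map} of \( (X,S) \) is the map of \( E_\infty \)-monoids
\[
\ind\colon\cG\simeq\cN\hq\cM\longrightarrow *\hq\cM=Z(U).
\]
\end{Def}

It is natural for inclusions \( (X',X'\cap S)\subset(X,S) \) with \( X' \) open.
If \( X \) is compact, it restricts to a map \( B\Gamma(X,S)\to Z(U) \) on the component of \( (X,S) \).
To study the fiber of this map we need a lemma, whose proof follows Wagoner \cite{Wagoner}.

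\begin{Lem}\label{lem:plus}
Let \( U \) be roomy, and let \( C=\Homeo_c(U) \).
Every homology equivalence from \( BC \) to a component of a loop space is acyclic.
\end{Lem}

\begin{proof}
Let \( g,h\in C \) be supported in a compact open set \( L \).
Choose copies \( L' \) and \( L'' \) of \( L \) so that the three sets are disjoint.
Let \( g' \) be a conjugate of \( g \) supported in \( L' \), and \( h' \) a conjugate of \( h \) supported in \( L'' \).
Then \( \bar g=g(g')^{-1} \) and \( \bar h=h(h')^{-1} \) are commutators, and \( [g,h]=[\bar g,\bar h] \).
So \( [C,C] \) is perfect.

Conjugation by \( g \) agrees on \( \Homeo(L) \) with conjugation by \( \bar g\in[C,C] \).
As \( L \) can be enlarged to support any given cycle of \( [C,C] \), the group \( C \) acts trivially on \( H_*([C,C]) \).
This is the homology of the universal cover of the plus construction \( BC^+ \) on \( [C,C] \), so \( BC^+ \) is nilpotent by (H4).
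The given map factors through a homology equivalence from \( BC^+ \), which is a weak equivalence by (H4).
Since \( BC\to BC^+ \) is acyclic, the lemma follows.
\end{proof}

\begin{Prop}\label{prop:fibration}
If \( (X,S) \) is a stable pair, then taking germs lifts to an acyclic map
\[
\phi\colon B\Homeo(X,S)\longrightarrow\hofib\big(\ind\colon B\Gamma(X,S)\to Z(X\ssm S)\big).
\]
\end{Prop}

\begin{proof}
Write \( U=X\ssm S \) and \( \Gamma=\Gamma(X,S) \).
Let \( \cN_X\subset\cN \) be the full subgroupoid of pairs that admit a germ to \( (X,S) \).
Such a pair is isomorphic to \( (V\sqcup A,S) \), with \( V \) a clopen neighborhood of \( S \) and \( A\in\cM \).
By stability and Lemma~\ref{lem:absorb}(1), it is isomorphic to \( (X,S) \).
So \( \cN_X\simeq B\Homeo(X,S) \).
The monoid \( \cM \) acts on \( \cN_X \), and \( \cN_X\hq\cM\simeq B\Gamma \) by Proposition~\ref{prop:germs}.
We take \( \phi \) to be the natural map \( \cN_X\to\hofib(\cN_X\hq\cM\to *\hq\cM) \).

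Let \( \widetilde\cN \) be the groupoid of objects of \( \cN_X \) equipped with a germ to \( (X,S) \).
It has commuting actions of \( \Gamma \) and \( \cM \), and it is a \( \Gamma \)-covering of \( \cN_X \).
The space \( \widetilde\cN\hq\cM \) is the universal cover of \( \cN_X\hq\cM\simeq B\Gamma \), so it is contractible.
Hence \( \phi \) is covered by a map of \( \Gamma \)-coverings
\[
\tilde\phi\colon\widetilde\cN\longrightarrow\hofib(\widetilde\cN\hq\cM\to *\hq\cM)\simeq\Omega Z(U).
\]
The maps \( \phi \) and \( \tilde\phi \) have the same homotopy fibers.

We claim that each \( A\in\cM \) acts on \( \widetilde\cN \) by a homology equivalence.
As \( \cN_X \) is connected, \( \pi_0\widetilde\cN \) is a transitive \( \Gamma \)-set.
The stabilizers of the components of \( X \) and \( X\sqcup A \), each with the identity germ, are the images of \( \Homeo(X,S) \) and \( \Homeo(X\sqcup A,S) \) in \( \Gamma \).
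These coincide by Lemma~\ref{lem:absorb}(3), so the equivariant map \( -\sqcup A \) is bijective on \( \pi_0 \).
On each component it is equivalent to \( B\Homeo_c(U)\to B\Homeo_c(U\sqcup A) \), so the claim follows from Lemma~\ref{lem:absorb}(2).

By (H3), \( \tilde\phi \) is a homology equivalence.
Applying Lemma~\ref{lem:plus} to each component shows that it is acyclic.
\end{proof}

When the homeomorphism group of each stable neighborhood is acyclic, the germ groups can be eliminated from this description.

\begin{Prop}\label{prop:model}
Let \( X=\bigsqcup_{s\in S}E_s \) be a stable partition, with any coloring of \( S \), such that each \( \Homeo(W_s) \) is acyclic.
\begin{enumerate}[(1)]
\item For each \( s \), the map \( \ind\colon B\Gamma(E_s,s)\to Z(W_s) \) is acyclic.
\item Divide \( S \) into classes of points with the same color and isomorphic germs.
Let \( t \) range over representatives of the classes, and let \( d_t \) be their sizes.
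There is an acyclic map
\[
B\Homeo(X,S)\longrightarrow\hofib\Big(\prod_t\big(Z(W_t)^{d_t}\big)_{h\Sym(d_t)}\longrightarrow Z(X\ssm S)\Big),
\]
where the inner map is the sum of the maps induced by the inclusions \( W_t\subset X\ssm S \).
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:fibration}, the homotopy fiber in (1) has the homology of \( \Homeo(W_s) \), so it is acyclic.

Write \( \Gamma_t=\Gamma(E_t,t) \).
A germ along a finite set is a bijection of the marked points together with a germ at each of them.
So \( \cG(X,S) \) is the free \( E_\infty \)-monoid on \( \bigsqcup_tB\Gamma_t \).
Since the index map is natural and is a map of \( E_\infty \)-monoids, its restriction to the component of \( (X,S) \) factors as
\[
B\Gamma(X,S)\simeq\prod_t\big((B\Gamma_t)^{d_t}\big)_{h\Sym(d_t)}\longrightarrow\prod_t\big(Z(W_t)^{d_t}\big)_{h\Sym(d_t)}\longrightarrow Z(X\ssm S).
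\]
By (1), the homotopy fiber of the first arrow is a finite product of acyclic spaces.
The induced map between homotopy fibers over \( Z(X\ssm S) \) is a pullback of that arrow, so it is acyclic.
Compose it with \( \phi \).
\end{proof}

\subsection{The recursion}

For a spectrum \( T \), let \( \varepsilon\colon\Sigma^\infty_+\Omega^\infty T\to T \) be the counit.

\begin{Prop}\label{prop:recursion}
Let \( E \) be a stable neighborhood of \( x \), and let \( W=E\ssm\{x\} \).
Suppose that \( \Homeo(W) \) is acyclic and that no point of \( W \) has a germ isomorphic to that of \( x \).
Then there is a cofiber sequence of spectra
\[
K(W)\longrightarrow K(E)\longrightarrow\Sigma^\infty_+\Omega^\infty\Sigma K(W)\overset{\varepsilon}\longrightarrow\Sigma K(W).
\]
\end{Prop}

\begin{proof}
By hypothesis, the marked points of an object of \( \cN(E,x) \) can be recognized from its topology.
So forgetting them is an equivalence \( \cN(E,x)\simeq\cM(E) \).
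The groupoid \( \cG(E,x) \) is the free \( E_\infty \)-monoid on \( B\Gamma \), where \( \Gamma=\Gamma(E,x) \).
Proposition~\ref{prop:germs} and (H2) give a cofiber sequence
\[
K(W)\longrightarrow K(E)\longrightarrow\Sigma^\infty_+B\Gamma\xrightarrow{K(\ind)}\Sigma K(W).
\]
The last map is adjoint to \( \ind\colon B\Gamma\to\Omega^\infty\Sigma K(W) \), so it equals \( \varepsilon\circ\Sigma^\infty_+\ind \).
By Proposition~\ref{prop:model}(1), \( \Sigma^\infty_+\ind \) is a homology equivalence of connective spectra, and hence an equivalence.
\end{proof}

We now solve the recursion for ordinals.
Let \( K_\alpha=K(W_\alpha) \), and recall the spaces \( Y_n \) from \eqref{eq:Y}.

\begin{Thm}\label{thm:K}
Let \( \alpha \) be an ordinal with finite part \( n \).
Then \( \Sigma K_\alpha\simeq\Sigma^\infty Y_n \), so \( Z(W_\alpha)\simeq QY_n \) as infinite loop spaces.
Moreover, the map \( K_\alpha\to K_{\alpha+1} \) is null-homotopic.
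\end{Thm}

\begin{proof}
We use transfinite induction, starting from \( K_0=0 \).
Suppose that \( \Sigma K_\alpha\simeq\Sigma^\infty Y_n \).
By Theorem~\ref{thm:acyclic}, or trivially if \( \alpha=0 \), Proposition~\ref{prop:recursion} applies to \( E_\alpha \).
With \eqref{eq:filtration}, it gives a cofiber sequence
\[
K_\alpha\longrightarrow K_{\alpha+1}\longrightarrow\Sigma^\infty_+QY_n\overset{\varepsilon}\longrightarrow\Sigma^\infty Y_n .
\]
The basepoint splits \( \Sigma^\infty_+QY_n \) as \( \Sigma^\infty S^0\vee\Sigma^\infty QY_n \), and the unit \( Y_n\to QY_n \) gives a section of \( \varepsilon \).
Therefore \( K_\alpha\to K_{\alpha+1} \) is null, and \( K_{\alpha+1} \) is equivalent to the cofiber of the section.
By (H5),
\[
K_{\alpha+1}\simeq\Sigma^\infty\Big(S^0\vee\bigvee_{k\geq2}D_kY_n\Big),
\]
and so \( \Sigma K_{\alpha+1}\simeq\Sigma^\infty Y_{n+1} \).

If \( \lambda>0 \) is a limit ordinal, then \( \pi_*K_\lambda=\varinjlim_{\beta<\lambda}\pi_*K_\beta \) by \eqref{eq:filtration} and (H2).
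Each map \( K_\beta\to K_{\beta+1} \) is null, so \( K_\lambda=0 \), as required.
\end{proof}

\subsection{Homology of \texorpdfstring{\( P_{\alpha,d} \) and \( G_{\alpha,d} \)}{P and G}}

\begin{Thm}\label{thm:main}
Let \( \alpha>0 \) be an ordinal with finite part \( n \), and let \( d\in\bn \).
There are acyclic maps \( BP_{\alpha,d}\to(QY_n)^{d-1} \) and \( BG_{\alpha,d}\to\Phi_d(QY_n) \).
\end{Thm}

\begin{proof}
Partition \( X=\omega^\alpha\cdot d+1 \) into \( d \) copies of \( E_\alpha \), with the set \( S \) of maximal points as centers.
Then \( \cM(X\ssm S)=\cM(W_\alpha) \), so \( Z(X\ssm S)=Z(W_\alpha) \), and this space is \( QY_n \) by Theorem~\ref{thm:K}.
Proposition~\ref{prop:model} applies by Theorem~\ref{thm:acyclic}.
With a single color, it gives the second map.
With distinct colors, it gives an acyclic map from \( BP_{\alpha,d} \) to the homotopy fiber of the sum \( (QY_n)^d\to QY_n \), which is \( (QY_n)^{d-1} \).
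\end{proof}

By Cantor normal form and the classification of compact ordinals, a non-compact ordinal is either a power of \( \omega \), and so is covered by Theorem~\ref{thm:acyclic}, or is homeomorphic to \( \omega^\alpha\cdot d+\omega^\beta \) with \( 0<\beta\leq\alpha \).

\begin{Thm}\label{thm:noncompact}
Let \( 0<\beta\leq\alpha \), let \( m \) and \( n \) be the finite parts of \( \beta \) and \( \alpha \), and let \( d\in\bn \).
Then \( B\Homeo(\omega^\alpha\cdot d+\omega^\beta) \) admits an acyclic map to \( \Phi_d(QY_n)\times QY_m \) if \( \beta<\alpha \), and to \( ((QY_n)^d)_{h\Sym(d)} \) if \( \beta=\alpha \).
\end{Thm}

\begin{proof}
The one-point compactification \( X \) of this ordinal has a stable partition into \( d \) copies of \( E_\alpha \) and one copy of \( E_\beta \), centered at infinity.
Give the point at infinity one color and the other centers a second color.
Our group is then \( \Homeo(X,S) \).
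Proposition~\ref{prop:model} gives an acyclic map to the homotopy fiber of the sum
\[
\big(Z(W_\alpha)^d\big)_{h\Sym(d)}\times Z(W_\beta)\longrightarrow Z(W_\alpha).
\]
The map \( Z(W_\beta)\to Z(W_\alpha) \) is the identity if \( \beta=\alpha \), and it is null by Theorem~\ref{thm:K} if \( \beta<\alpha \).
In each case the fiber is the stated space.
\end{proof}

To extract homology groups, we compare consecutive spaces \( Y_n \).

\begin{Lem}\label{lem:Y}
For \( n\geq1 \), the space \( Y_n \) has finitely generated homology in each degree and has the rational homology of \( S^1 \).
Moreover, \( Y_{n+1}\simeq Y_n\vee R_n \), where \( R_n \) is \( 2n \)-connected and \( H_{2n+1}(R_n)\cong\bz/2 \).
\end{Lem}

\begin{proof}
If the reduced homology of \( Y \) begins in degree \( r \), then that of \( D_kY \) vanishes below degree \( kr \).
Finite generation follows by induction.
The space \( \widetilde H_*(D_kY;\bq) \) is the \( k \)th graded symmetric power of \( \widetilde H_*(Y;\bq) \).
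It vanishes for \( k\geq2 \) when \( Y \) is a rational homology circle, which gives the rational statement.

Take \( R_1=\Sigma\bigvee_{k\geq2}D_kS^1 \).
The transposition reverses the orientation of \( S^1\wedge S^1 \), so \( H_2(D_2S^1)=\bz/2 \), and \( R_1 \) has the required properties.
For the inductive step, use \( D_k(Y\vee R)\simeq\bigvee_{i+j=k}D_iY\wedge D_jR \), where \( D_0=S^0 \).
It gives \( Y_{n+2}\simeq Y_{n+1}\vee R_{n+1} \) with
\[
R_{n+1}=\bigvee_{j\geq1,\ i+j\geq2}\Sigma\big(D_iY_n\wedge D_jR_n\big).
\]
The summand indexed by \( (i,j) \) is simply connected and has no reduced homology below degree \( 1+i+j(2n+1) \).
The minimum of this quantity is \( 2n+3 \), attained only at \( (1,1) \).
The homology in that degree is \( H_1(Y_n)\otimes H_{2n+1}(R_n)=\bz/2 \).
\end{proof}

\begin{Cor}\label{cor:computations}
Let \( \alpha>0 \) be an ordinal, and let \( d\geq2 \).
\begin{enumerate}[(1)]
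\item If \( \alpha \) is a limit ordinal, then \( P_{\alpha,d} \) is acyclic and \( H_*(G_{\alpha,d})\cong H_*(\Sym(d)) \).
\item If \( \alpha \) is a successor, then \( P_{\alpha,d} \) has the rational homology of \( \bz^{d-1} \), with \( H_1(P_{\alpha,d})\cong\bz^{d-1} \) and \( H_2(P_{\alpha,d})\cong\bz^{\binom{d-1}{2}}\oplus(\bz/2)^{d-1} \).
The abelianization of \( G_{\alpha,d} \) is \( (\bz/2)^2 \) for \( d=2 \) and \( \bz/2 \) for \( d\geq3 \).
\item For every \( i>0 \), the group \( H_i(P_{\alpha,d}) \) is finitely generated and \( H_i(G_{\alpha,d}) \) is finite.
\item The groups \( P_{\alpha,d} \) and \( P_{\beta,d} \) have isomorphic homology if and only if \( \alpha \) and \( \beta \) have the same finite part.
If the finite parts are \( n<m \), the first difference occurs in degree \( 2n+1 \).
\end{enumerate}
\end{Cor}

\begin{proof}
Write \( P=P_{\alpha,d} \) and \( G=G_{\alpha,d} \), and let \( n \) be the finite part of \( \alpha \).
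Permuting the copies of \( E_\alpha \) shows that \( G=P\rtimes\Sym(d) \).
Part (1) follows from Theorem~\ref{thm:main} with \( n=0 \).

For (2), we have \( n\geq1 \).
The functor \( Q \) takes finite wedges to products.
By Lemma~\ref{lem:Y}, \( QY_n \) is the product of \( QS^1 \) and a \( 2 \)-connected space with finite homotopy groups.
The space \( QS^1 \) is the product of \( S^1 \) and its universal cover, whose homotopy groups are the positive stable stems.
These are finite, and the first is \( \pi_2=\bz/2 \).
The claims about \( P \) follow from the K\"unneth theorem.

Let \( \Gamma \) be the group of germs at the top point of \( E_\alpha \).
The homomorphism \( P\to\Gamma^d\to\pi_1(QY_n)^d=\bz^d \) given by the index maps is \( \Sym(d) \)-equivariant.
By the proof of Theorem~\ref{thm:main}, it identifies \( H_1(P) \) with the lattice \( \Lambda \) of vectors with sum zero.
So \( H_1(G)=\Lambda_{\Sym(d)}\oplus\bz/2 \).
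For \( d=2 \), the coinvariants \( \Lambda_{\Sym(d)} \) are \( \bz/2 \).
For \( d\geq3 \) they vanish, since the generators \( e_i-e_j \) form one orbit and \( e_1-e_3=(e_1-e_2)+(e_2-e_3) \).

For (3), we may assume \( n\geq1 \) by (1).
The connected loop space \( QY_n \) has finitely generated homotopy groups, and hence finitely generated homology groups.
So the same holds for the homology of \( P \), and of its finite extension \( G \).
By the above, \( P\to\Lambda \) is a rational homology isomorphism, so \( H_i(G;\bq) \) is the space of coinvariants of \( \bigwedge^i(\Lambda\otimes\bq) \).
For \( 0<i<d \), this exterior power of the standard representation is irreducible and nontrivial, and for \( i\geq d \) it is zero.
Thus \( H_i(G) \) is finite for \( i>0 \).

For (4), equal finite parts give isomorphic homology by Theorem~\ref{thm:main}.
If \( 0=n<m \), the abelianizations differ.
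If \( 1\leq n<m \), then Lemma~\ref{lem:Y} shows that \( (QY_m)^{d-1} \) is the product of \( (QY_n)^{d-1} \) and a \( 2n \)-connected space with \( H_{2n+1}=(\bz/2)^{d-1} \).
So the homology groups agree through degree \( 2n \), and in degree \( 2n+1 \) they are finitely generated groups that differ by a summand \( (\bz/2)^{d-1} \).
\end{proof}

\section{Stable Stone spaces}\label{sec:stone}

In this section, Stone spaces are second countable.
If \( E_x \) is a stable neighborhood of \( x \), then \( W_x \) is \( \sigma \)-compact and roomy, so \( \Homeo(W_x) \) is acyclic by Proposition~\ref{prop:product}.

Call two points \emph{similar} if their germs are isomorphic.
Two distinct similar points are exchanged by an involution supported in arbitrarily small neighborhoods of them.
In particular, the similarity classes in \( X \) are the orbits of \( \Homeo(X) \).

\subsection{Stable neighborhoods}

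The next lemma is a variant of results in \cite[Section~4]{MR}.

\begin{Lem}\label{lem:selfsimilar}
A Stone space is self-similar if and only if it is a stable neighborhood of one of its points.
In a stable Stone space, every point has a stable neighborhood, and the space has a stable partition.
\end{Lem}

\begin{proof}
Suppose that every neighborhood of \( x\in E \) contains a copy of the Stone space \( E \).
We show that \( (E,x) \) is stable.
Let \( V \) be a clopen neighborhood of \( x \), and let \( A\subset E\ssm\{x\} \) be compact and open.
Choose an open embedding \( f\colon E\to V\ssm A \).
If \( f(x)=x \), then \( f(A) \) misses \( x \).
Otherwise, \( f(V') \) misses \( x \) for some neighborhood \( V' \) of \( x \), and \( f(V') \) contains a copy of \( E \).
In both cases \( V\ssm\{x\} \) contains a copy of \( A \) disjoint from \( A \).
By Lemma~\ref{lem:roomy}(3), \( V\ssm\{x\}\cong E\ssm\{x\} \), and so \( (V,x)\cong(E,x) \).

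By compactness, a self-similar space has a point \( x \) as above.
The converse implication is immediate.
In a stable space, the previous paragraph gives each point a stable neighborhood.
Cover the space by such neighborhoods \( E_{x_1},\dots,E_{x_k} \) of distinct points, and choose disjoint clopen neighborhoods \( V_i\subset E_{x_i} \) of the \( x_i \).
Add each remaining point to \( V_i \) for the first \( i \) such that \( E_{x_i} \) contains it.
The result is a stable partition.
\end{proof}

A point \( x \) with a stable neighborhood \( E_x \) is of \emph{Cantor type} if \( W_x \) contains a point similar to \( x \).
Ordinals have no such points, and they are the case left out of Proposition~\ref{prop:recursion}.

\begin{Lem}\label{lem:cantor}
If \( x \) is of Cantor type, then \( \Homeo(E_x,x)\to\Gamma(E_x,x) \) is onto, the group \( \Gamma(E_x,x) \) is acyclic, and \( K(E_x)=K(W_x)=0 \).
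\end{Lem}

\begin{proof}
Write \( E=E_x \) and \( W=W_x \).
As \( W \) contains a copy of \( E \), we have \( \cM(E)=\cM(W) \).
Any germ at \( x \) has a representative \( V\to V' \) such that \( E\ssm V \) and \( E\ssm V' \) both contain a copy of \( E \).
By Lemma~\ref{lem:absorb}(1), both complements are homeomorphic to \( E \), so the germ extends to \( E \).

Given a compact open \( L\subset W \), choose a copy \( (E',x') \) of \( (E,x) \) in \( W\ssm L \).
Then
\[
\Homeo(L)\leq\Homeo(L\cup E',x')\leq\Homeo_c(W).
\]
By Lemma~\ref{lem:absorb}(1), the middle group is isomorphic to the acyclic group \( \Homeo(W) \).
Hence \( \Homeo_c(W) \) is acyclic, and so is the quotient \( \Gamma(E,x)=\Homeo(W)/\Homeo_c(W) \).
By Proposition~\ref{prop:model}(1), \( Z(W) \) is an acyclic loop space.
It is therefore contractible, and \( K(W)=0 \).
\end{proof}

Proposition~\ref{prop:recursion} and Lemma~\ref{lem:cantor} describe \( K \) on stable neighborhoods.
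The next lemma assembles these descriptions.

\begin{Lem}\label{lem:MV}
If \( U_1 \) and \( U_2 \) are \( \Homeo(X) \)-invariant open subsets of a Stone space \( X \), then \( K(U_1\cup U_2) \) is the pushout of \( K(U_1)\leftarrow K(U_1\cap U_2)\to K(U_2) \).
\end{Lem}

\begin{proof}
The set \( S=U_1\ssm U_2 \) is a union of similarity classes.
So \( \cN(U_1,S)\simeq\cM(U_1) \) and \( \cN(U_1\cup U_2,S)\simeq\cM(U_1\cup U_2) \).
Since \( U_1 \) is a neighborhood of \( S \), the functor \( \cG(U_1,S)\to\cG(U_1\cup U_2,S) \) is an equivalence.
By Proposition~\ref{prop:germs}, the natural map from the cofiber of \( K(U_1\cap U_2)\to K(U_1) \) to the cofiber of \( K(U_2)\to K(U_1\cup U_2) \) is an equivalence.
\end{proof}

\subsection{Homology of \texorpdfstring{\( \Homeo(X) \)}{Homeo(X)}}

\begin{Thm}\label{thm:stone}
Let \( X \) be a second-countable Stone space, let \( S_0 \) be the set of points with finite \( \Homeo(X) \)-orbit, and let \( P \) be its pointwise stabilizer.
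\begin{enumerate}[(1)]
\item If \( X \) is a finite disjoint union of self-similar spaces, then \( S_0 \) is finite, each \( s\in S_0 \) has a stable neighborhood \( E_s \), and \( P \) has the homology of the infinite loop space
\[
\hofib\Big(\prod_{s\in S_0}Z(W_s)\longrightarrow Z(X\ssm S_0)\Big).
\]
\item If \( X \) is self-similar, then \( \Homeo(X) \) is acyclic.
\item If \( X \) is stable and has finitely many orbits, then \( H_i(\Homeo(X)) \) is finitely generated for all \( i \).
\end{enumerate}
\end{Thm}

\begin{proof}
We begin with (1).
By Lemma~\ref{lem:selfsimilar}, \( X \) has a stable partition.
Choose one whose set \( S \) of centers is as small as possible, and let \( S_1\subset S \) consist of the centers of Cantor type.
For distinct \( s,t\in S \), no point of \( W_t \) is similar to \( s \).
Otherwise \( E_s\in\cM(W_t) \), and Lemma~\ref{lem:absorb}(1) would make \( E_s\cup E_t \) a stable neighborhood of \( t \), contradicting minimality.
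So the points of \( S\ssm S_1 \) have their orbits inside \( S \), and the points of \( S_1 \) lie in distinct orbits \( O_1,\dots,O_r \).
Every orbit that meets the roomy space \( X\ssm S \) is infinite.
Hence \( S=S_0\sqcup S_1 \).

For a finite set \( T \), write \( P_T \) for its pointwise stabilizer in \( P \).
Apply Proposition~\ref{prop:model} to \( (X,S) \) with distinct colors.
By Lemma~\ref{lem:cantor} and its proof, \( Z(W_s) \) is contractible for \( s\in S_1 \), and \( \cM(X\ssm S)=\cM(X\ssm S_0) \).
Thus \( P_{S_1} \) has the homology stated in (1).
It remains to show that \( H_*(P_{S_1})\cong H_*(P) \) when \( r\geq1 \).

Call a finite subset of \( \bigcup_iO_i \) \emph{admissible} if it meets every \( O_i \).
Any bijection between finite subsets of \( \bigcup_iO_i \) that respects orbits is induced by a product of involutions in \( P \) with small supports.
So an admissible set \( T \) contains a \( P \)-translate of \( S_1 \).
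Cutting out small stable neighborhoods of the other points of \( T \) shows that \( S_0\cup T \) is the set of centers of a stable partition.

We claim that \( P_{T\cup\{x\}}\to P_T \) is a homology isomorphism whenever \( T \) is admissible and \( x\in\bigcup_iO_i\ssm T \).
Let \( N\leq P_{T\cup\{x\}} \) consist of the elements that are the identity near \( x \).
It is the directed union of the groups \( \Homeo(X\ssm V,S_0\cup T) \), with distinct colors, over small clopen neighborhoods \( V \) of \( x \).
By Lemma~\ref{lem:absorb}(3), the inclusion of each of these in \( P_T \) is a homology isomorphism, and hence so is \( N\to P_T \).
In particular, conjugation by \( P_{T\cup\{x\}} \) acts trivially on \( H_*(N) \).
By Lemma~\ref{lem:cantor}, \( P_{T\cup\{x\}}/N \) is the group of germs at \( x \), and it is acyclic.
The Hochschild--Serre spectral sequence shows that \( N\to P_{T\cup\{x\}} \) is a homology isomorphism, and the claim follows.

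The admissible sets are directed by inclusion, so the claim canonically identifies all the groups \( H_q(P_T) \) with a single group \( A_q \).
Conjugation gives an action of \( P \) on \( A_q \), in which every \( P_T \) acts trivially.
Each element of \( P \) agrees on \( S_1 \) with a product of involutions, and since the \( O_i \) are infinite, each of these can be chosen to fix an admissible set pointwise.
So the \( P_T \) generate \( P \), and the action on \( A_q \) is trivial.

Now let \( O=O_1\times\dots\times O_r \), and consider the resolution \( C_p=\bz[O^{p+1}] \) of \( \bz \).
Every stabilizer of a basis element is of the form \( P_T \) with \( T \) admissible.
By Shapiro's lemma and the previous paragraph, the spectral sequence converging to \( H_*(P) \) has
\[
E^1_{*,q}=H_q(P;C_*)\cong(C_*)_P\otimes A_q
\]
as chain complexes.
The orbit of a tuple is determined by its pattern of equal entries in each of the \( r \) coordinates.
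Inserting a first entry with all coordinates new contracts the augmented complex \( (C_*)_P\to\bz \).
Hence \( H_q(P)\cong A_q\cong H_q(P_{S_1}) \), proving (1).

For (2), the set \( S \) is a single point \( s \), so \( P=\Homeo(X) \).
If \( s\in S_0 \), the map in (1) is the identity.
If \( s\in S_1 \), its source and target are contractible by Lemma~\ref{lem:cantor}.
In both cases the fiber is contractible.

For (3), we show that \( K(U) \) has finitely generated homotopy groups for every open \( U\subset X \), by induction on the number of orbits that meet \( U \).
The union \( \widehat U \) of these orbits is open and has the same groupoid \( \cM \), so we may assume that \( U=\widehat U\neq\varnothing \).
If \( U \) is the union of two proper invariant open subsets, apply Lemma~\ref{lem:MV}.
Otherwise, since \( U \) is a finite union of sets \( \widehat E_x \), it equals one of them, and \( K(U)=K(E_x) \).
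This is zero if \( x \) is of Cantor type.
If \( x \) is not of Cantor type, then \( W_x \) meets fewer orbits than \( U \), and we apply Proposition~\ref{prop:recursion}.
Here we use Serre's theorem that, for connected loop spaces and for connective spectra, degreewise finite generation of homotopy and of homology are equivalent.
By (1) and the same theorem, \( P \) has finitely generated homology in each degree, and hence so does its finite extension \( \Homeo(X) \).
\end{proof}

\end{document}
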